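\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}
\usepackage[numeric]{amsrefs}
\usepackage[capitalise]{cleveref}

\newcommand{\E}{{\mathbb{E}}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\bn}{{B_n}}
\newcommand{\X}{{\mathcal{X}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\K}{{\mathcal{K}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Universal covers by double counting]{A double counting proof of the asymptotic bound for universal covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Universal cover, volume, Jung's ball, Lebesgue's problem, double counting}
\subjclass[2020]{Primary 52C17; Secondary 52A22, 52A38, 52A40}

\begin{document}

\begin{abstract}
A measurable subset of $\E^n$ is a universal cover if every set of diameter~$1$ can be moved into it by an isometry. Arman, Bondarenko, Prymak and Radchenko proved that no universal cover is smaller in volume than Jung's ball $J_n$ by more than a subexponential factor.

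We give a short, self-contained proof of their theorem, which consists of measuring one set in two ways. It also lowers the constant in their exponent from $\frac54$ to $\frac34$: every universal cover $U\subset\E^n$ satisfies
\[
\Vol(U)\ge \exp\bigl(-\sqrt{\tfrac34\,n\log n}-O(\sqrt n)\bigr)\Vol(J_n).
\]
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Volume of a universal cover in high dimensions}

By a \emph{universal cover} we mean a measurable set $U\subset\E^n$ into which every set of diameter~$1$ can be mapped by an isometry. In 1914 Lebesgue asked how small the area of a convex universal cover in the plane can be; see P\'al~\cite{Pa}. The answer is not known. Brass and Sharifi~\cite{Br-Sh} showed that it is at least $0.832$, and preprints of Mishra~\cite{Mi} and Gibbs~\cite{Gi} place it between $0.8344$ and $0.8441$. Recent bounds in dimension three can be found in Chen~\cite{Ch}.

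Write $\bn$ for the closed unit ball of $\E^n$ and $\Vol$ for Lebesgue measure. Jung~\cite{Ju} showed that the ball $J_n:=\sqrt{\frac{n}{2n+2}}\,\bn$ is a universal cover. Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR}*{Th.~1} discovered that it is almost optimal for large $n$: any universal cover $U$ satisfies
\begin{equation}\label{eq:ABPR}
\Vol(U)\ge \exp\bigl(-\sqrt{\tfrac54\,n\log n}-O(\sqrt{n/\log n})\bigr)\Vol(J_n).
\end{equation}
Their paper also explains what this means for Borsuk's question and for the mean width of convex covers. The purpose of this note is to give a simple proof of~\eqref{eq:ABPR}, in the following stronger form.

\begin{theorem}\label{thm:main}
For $n\ge2$, every universal cover $U\subset\E^n$ satisfies
\[
\Vol(U)\ge \exp\bigl(-\sqrt{\tfrac34\,n\log n}-O(\sqrt n)\bigr)\Vol(J_n),
\]
where the implied constant is absolute.
\end{theorem}

\begin{remark}
\cref{thm:main} implies~\eqref{eq:ABPR}, because $\frac34<\frac54$ and $\sqrt n=o(\sqrt{n\log n})$. The leading constant $\frac34$ is indicated in~\cite{ABPR}*{Rem.~2} for convex covers. Here $U$ need not be convex, connected or bounded.
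\end{remark}

\subsection{Relation to earlier work}

We take the basic idea from~\cite{ABPR}, which builds on~\cite{ABP}: a cover should be tested against polynomially many nearly orthogonal points of a ball. To handle all positions of $U$ at once, the proof in~\cite{ABPR} passes to a cover of minimal volume. It bounds the diameter of this cover, and the volume of its $\varepsilon$-neighbourhood, by means of bodies of constant width. It then discretizes the isometry group and applies Chernoff's bound and the deletion method.

The proof below needs none of these steps. We thicken the test points instead of the cover, so nothing has to be known about the shape of $U$. We also integrate over affine maps close to isometries, so nothing has to be discretized.

The ingredients have classical relatives. Weighing a volume bound for one operator against the size of a set of operators is the scheme of Gluskin~\cite{Gl}. Leaving room around finitely many points is standard in covering arguments of Rogers' type, where it appears as the passage to an inner parallel body; see Nasz\'odi~\cite{Na}. Estimating a cap by enclosing it in a smaller ball is also well known; see Ball~\cite{Ba}*{Lemma~2.2}. No result of these papers is assumed.

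\subsection{Outline of the proof of \cref{thm:main}}

Choose $M$ points of $\bn$ one after another, keeping all scalar products above a small negative threshold. At least half of the ball is available at each step (\cref{lem:many}), and the resulting configuration has diameter at most a little more than $\sqrt2$. Hence a dilate $W$ of $U$, with ratio close to $\sqrt2$, contains a copy of every such configuration with some room to spare.

Now measure the set of pairs consisting of a configuration and a nearly isometric affine map that sends it into $W$ (\cref{lem:count}). Thanks to the spare room, each configuration admits a whole neighbourhood of maps. On the other hand, for each map, every one of the $M$ points is confined to a set of volume at most $4\Vol(W)$. The small size of the neighbourhood costs a factor $\exp(O(n^2\log n))$, but only its $M$-th root affects the resulting bound on $\Vol(W)$.

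\section{Proofs}

\subsection{Notations}

Throughout, $n\ge2$ and $M\ge1$ are integers, and $\|\cdot\|$ is the Euclidean norm. We use $\Vol$ for Lebesgue measure in any dimension, in particular on $(\E^n)^M$ and on the $n^2$-dimensional space of real $n\times n$ matrices. Let $\K$ be the set of matrices of operator norm at most~$1$. It is a convex body, so $0<\Vol(\K)<\infty$; the value of $\Vol(\K)$ will cancel out.

\subsection{Lemma about configurations of small diameter}

\begin{lemma}\label{lem:many}
Let $t:=\sqrt{2\log(2M)/n}$ and
\[
\X:=\{(x_1,\dots,x_M)\in(\bn)^M:\ x_i\cdot x_j\ge-t\ \text{ for all } i<j\}.
\]
Then $\Vol(\X)\ge\bigl(\tfrac12\Vol(\bn)\bigr)^M$.
\end{lemma}

\begin{proof}
If $x,y\in\bn$ and $x\cdot y<-t$, then
\[
\|y+tx\|^2=\|y\|^2+2t\,x\cdot y+t^2\|x\|^2<1-t^2\le e^{-t^2}.
\]
So the points $y$ ruled out by a given $x$ lie in a ball of volume $e^{-nt^2/2}\Vol(\bn)=\frac1{2M}\Vol(\bn)$. Thus for each $j\le M$, whatever $x_1,\dots,x_{j-1}$ are, at least half of $\bn$ remains available for $x_j$. Fubini's theorem completes the proof.
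\end{proof}

\subsection{General lower bound by double counting}

The next lemma says that a set which has room for many configurations must be large.

\begin{lemma}\label{lem:count}
Let $\X\subset(\bn)^M$ be compact and let $W\subset\E^n$ be measurable. Suppose that for each $(x_1,\dots,x_M)\in\X$ the set $W$ contains a congruent copy of $\{0,x_1,\dots,x_M\}+\frac2n\bn$. Then
\[
\Vol(W)^{M+1}\ge 4^{-M}(2n)^{-n^2-n}\,\Vol(\bn)\Vol(\X).
\]
\end{lemma}

\begin{proof}
Enlarging $W$ by a null set, we may assume that it is Borel. Let $\A:=O(n)+\frac1n\K$, a compact subset of $2\K$. All singular values of a matrix $A\in\A$ are at least $1-\frac1n$, so $|\det A|\ge(1-\frac1n)^n\ge\frac14$. Writing $x=(x_1,\dots,x_M)$ and $x_0:=0$, we estimate in two ways the volume of the Borel set
\[
S:=\{(A,v,x)\in\A\times\E^n\times\X:\ Ax_i+v\in W\ \text{ for } 0\le i\le M\}.
\]

First fix $A\in\A$. The condition with $i=0$ says that $v\in W$. Given $v$, each of $x_1,\dots,x_M$ must lie in $A^{-1}(W-v)$, a set of volume at most $4\Vol(W)$. As $\Vol(\A)\le\Vol(2\K)$, Fubini's theorem gives
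\begin{equation}\label{eq:upper}
\Vol(S)\le 2^{n^2}\Vol(\K)\cdot 4^M\Vol(W)^{M+1}.
\end{equation}

Now fix $x\in\X$. By assumption, there are $Q\in O(n)$ and $w\in\E^n$ with $Qx_i+w+\frac2n\bn\subset W$ for $0\le i\le M$. If $A\in Q+\frac1n\K$ and $v\in w+\frac1n\bn$, then each $Ax_i+v$ is within distance $\frac2n$ of $Qx_i+w$, and so $(A,v,x)\in S$. Therefore
\begin{equation}\label{eq:lower}
\Vol(S)\ge n^{-n^2}\Vol(\K)\cdot n^{-n}\Vol(\bn)\cdot\Vol(\X).
\end{equation}
The lemma follows by comparing~\eqref{eq:upper} and~\eqref{eq:lower}.
\end{proof}

\subsection{Application to universal covers}

\begin{proof}[Proof of \cref{thm:main}]
Take $t$ and $\X$ from \cref{lem:many}. For $x\in\X$ we have $\|x_i\|\le1$ and $\|x_i-x_j\|^2\le2+2t$, so the diameter of $\{0,x_1,\dots,x_M\}+\frac2n\bn$ is at most
\[
D:=\sqrt{2+2t}+\frac4n\le\sqrt2\,\Bigl(1+\frac t2+\frac3n\Bigr).
\]
This set is contained in a set of diameter exactly $D$ (add a suitable point if necessary), so $W:=DU$ contains a congruent copy of it. \cref{lem:many,lem:count} now give
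\[
\left(\frac{D^n\Vol(U)}{\Vol(\bn)}\right)^{M+1}\ge 8^{-M}(2n)^{-n^2-n}.
\]
The right-hand side is less than $1$, so its $(M+1)$-st root is at least its $M$-th root. Since $D^n\le2^{n/2}e^{nt/2+3}$ and $2^{-n/2}\Vol(\bn)\ge\Vol(J_n)$, we conclude that for every $M\ge1$
\begin{equation}\label{eq:general}
\frac{\Vol(U)}{\Vol(J_n)}\ge\frac1{8e^3}\exp\left(-\sqrt{\frac n2\log(2M)}-\frac{n^2+n}{M}\log(2n)\right).
\end{equation}

Choose $M=\lceil n^{3/2}\log n\rceil$. The second term in the exponent is then $O(\sqrt n)$. Also $\log(2M)=\frac32\log n+O(\sqrt{\log n})$, whence
\[
\sqrt{\tfrac n2\log(2M)}=\sqrt{\tfrac34\,n\log n}+O(\sqrt n),
\]
and the theorem is proved.
\end{proof}

\begin{remark}
The cruder choice $M=n^2+n$ in~\eqref{eq:general} already suffices for~\eqref{eq:ABPR}. As $2M\le4n^2$, it gives the explicit bound
\[
\Vol(U)\ge\frac{e^{-\sqrt{n\log(2n)}}}{16e^3\,n}\,\Vol(J_n)\qquad\text{for all } n\ge2.
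\]
\end{remark}

\begin{bibsection}
\begin{biblist}

\bib{ABP}{article}{
  author={Arman, A.},
  author={Bondarenko, A.},
  author={Prymak, A.},
  title={Convex bodies of constant width with exponential illumination number},
  journal={Discrete Comput. Geom.},
  volume={74},
  date={2025},
  number={1},
  pages={196--202},
}

\bib{ABPR}{article}{
  author={Arman, A.},
  author={Bondarenko, A.},
  author={Prymak, A.},
  author={Radchenko, D.},
  title={On asymptotic Lebesgue's universal covering problem},
  date={2025},
  eprint={https://arxiv.org/abs/2512.04023},
}

\bib{Ba}{article}{
  author={Ball, K.},
  title={An elementary introduction to modern convex geometry},
  conference={title={Flavors of geometry}},
  book={
    series={Math. Sci. Res. Inst. Publ.},
    volume={31},
    publisher={Cambridge Univ. Press, Cambridge},
  },
  date={1997},
  pages={1--58},
}

\bib{Br-Sh}{article}{
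  author={Brass, P.},
  author={Sharifi, M.},
  title={A lower bound for Lebesgue's universal cover problem},
  journal={Internat. J. Comput. Geom. Appl.},
  volume={15},
  date={2005},
  number={5},
  pages={537--544},
}

\bib{Ch}{article}{
  author={Chen, Y.},
  title={Note on Lebesgue's universal cover problem},
  date={2026},
  eprint={https://arxiv.org/abs/2607.27227},
}

\bib{Gi}{article}{
  author={Gibbs, P.},
  title={An upper bound for Lebesgue's covering problem},
  date={2018},
  eprint={https://arxiv.org/abs/1810.10089},
}

\bib{Gl}{article}{
  author={Gluskin, E. D.},
  title={The diameter of the Minkowski compactum is roughly equal to $n$},
  language={Russian},
  journal={Funktsional. Anal. i Prilozhen.},
  volume={15},
  date={1981},
  number={1},
  pages={72--73},
}

\bib{Ju}{article}{
  author={Jung, H.},
  title={Ueber die kleinste Kugel, die eine r\"aumliche Figur einschliesst},
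  journal={J. Reine Angew. Math.},
  volume={123},
  date={1901},
  pages={241--257},
}

\bib{Mi}{article}{
  author={Mishra, U.},
  title={Curves of constant width and Lebesgue's covering problem},
  date={2026},
  eprint={https://arxiv.org/abs/2608.30538},
}

\bib{Na}{article}{
  author={Nasz\'odi, M.},
  title={On some covering problems in geometry},
  journal={Proc. Amer. Math. Soc.},
  volume={144},
  date={2016},
  number={8},
  pages={3555--3562},
}

\bib{Pa}{article}{
  author={P\'al, J.},
  title={\"Uber ein elementares Variationsproblem},
  journal={Math.-fys. Medd., Danske Vid. Selsk.},
  volume={3},
  date={1920},
  pages={35~pp},
}

\end{biblist}
\end{bibsection}

\end{document}
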